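\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Kcos}{\mathcal{K}_{\cos}}
\newcommand{\Ksin}{\mathcal{K}_{\sin}}
\newcommand{\wt}{\widetilde}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfq}{\mathsf{q}}

\title[Exact criteria and optimal rates for the MSD]{Exact criteria and optimal rates for the mean squared displacement of the generalized Langevin equation}
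\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean squared displacement (MSD) of the generalized Langevin equation. For every non-integrable memory kernel in the eventually decreasing class of McKinley--Nguyen and Didier--Nguyen, with no hypothesis on the rate of decay, the MSD is shown to be twice a renewal function, up to an error that tends to zero. This gives its order of growth for the whole class. It also gives necessary and sufficient conditions for each regularly varying growth law, which answers a question of those authors. In particular, $1/t$ decay of the kernel is not necessary for $t/\log t$ growth, and is instead equivalent to a second order property of the MSD. A first order criterion holds for general positive definite kernels and all exponents in $(0,2)$. We also find the optimal convergence rates in the diffusive, critical and subdiffusive regimes. If $t^\alpha K(t)=C+O(t^{-\delta})$ with $0<\alpha<1$, the optimal exponent is $\min\{\delta,1-\alpha\}$ for eventually decreasing kernels. Without monotonicity it is a different explicit exponent, with a transition at $\alpha=1/4$.
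\end{abstract}
\maketitle

\section{Introduction}

A microparticle in a viscoelastic fluid feels a drag that depends on its past trajectory. Following Kubo \cite{Kubo} and Mori \cite{Mori}, its velocity is described by the generalized Langevin equation (GLE)
\begin{equation}\label{eq:gle}
m\dot V(t)=-\gamma V(t)-\beta\int_{-\infty}^tK(t-x)V(x)\d x+\sqrt\beta F(t)+\sqrt{2\gamma}\,\dot W(t).
\end{equation}
Here $m,\beta>0$, $\gamma\ge0$, and $W$ is a Brownian motion. The force $F$ is an independent centered stationary Gaussian noise, tied to the memory kernel $K$ by $\E[F(t)F(t')]=K(t-t')$. Diffusive behavior is classified by the growth of the mean squared displacement (MSD)
\[
M(t)=\E[X(t)^2],\qquad X(t)=\int_0^tV(x)\d x .
\]

Morgado et al.\ \cite{Morgado} conjectured that $M$ grows like $t^\alpha$ when $K$ decays like $t^{-\alpha}$. Pure powers were treated in \cite{Kupferman,Kou}. Kneller \cite{Kneller} gave a Laplace transform argument that allows slowly varying factors and also addresses the converse; see \cite[Section 1]{MN} for an objection to its use for \eqref{eq:gle}. For Langevin equations with reflection positivity, Inoue \cite{Inoue91} related the tails of the kernel and of the autocorrelation function.

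The results closest to ours concern positive, eventually decreasing kernels with positive cosine transform. In this class McKinley and Nguyen \cite{MN} proved the conjecture for $0<\alpha<1$, and showed that integrable kernels give linear growth. Didier and Nguyen \cite{DN} proved that $M$ grows like $t/\log t$ when $\alpha=1$, and bounded the rate of convergence in all three regimes. Both papers assume a specific tail and leave open whether their conditions are necessary.

Our first set of results removes the tail hypothesis and settles necessity. For non-integrable kernels in this class we prove that $M=2U+o(1)$, where $U$ is the renewal function of a subordinator whose L\'evy tail is eventually $\beta K$ (Theorem \ref{thm:renewal}). Classical renewal theory then gives the order of growth of $M$ for every kernel in the class, and exact criteria for each exponent in $[0,1]$ (Theorem \ref{thm:monotone}). The critical case has a finer criterion (Theorem \ref{thm:critical}). We also prove a criterion that needs neither positivity nor monotonicity of $K$ and includes superdiffusion (Theorem \ref{thm:general}). This last criterion is a rigorous form of Kneller's argument, and is related to the Tauberian theorems for spectral measures in \cite{Pitman,DU}.

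Our second set of results concerns rates. Suppose that $t^\alpha K(t)=C_\alpha+O(t^{-\delta})$, $0<\alpha<1$. In \cite{DN} the relative error in the asymptotics of $M$ is bounded by a negative power of $t$ with exponent $\frac12\min\{\alpha,1-\alpha,\alpha\delta\}$. We show that the optimal exponent under the same hypotheses is $\min\{\delta,1-\alpha\}$. We also determine the optimal exponent for general positive definite kernels, and even this one is at least twice the exponent of \cite{DN} (Theorem \ref{thm:subrate}). In the diffusive regime we identify the second term of $M$. In the critical regime we replace the relative error $O(1/\log t)$ by an optimal power saving (Theorem \ref{thm:otherrates}).

Section \ref{sec:results} states the assumptions and results. Section \ref{sec:tools} contains the Tauberian tools. Section \ref{sec:wp} treats well-posedness and the renewal representation. The criteria are proved in Section \ref{sec:asymp} and the rates in Section \ref{sec:rates}. Section \ref{sec:concl} lists what remains open.

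\section{Assumptions and main results}\label{sec:results}

Let $\Hp=\{\re s>0\}$ and $\wt f(s)=\int_0^\infty e^{-st}f(t)\d t$. Put
\[
\Kcos(\omega)=\int_0^\infty K(t)\cos(\omega t)\d t,\qquad \Ksin(\omega)=\int_0^\infty K(t)\sin(\omega t)\d t,
\]
as improper integrals. We write $f\sim g$ if $f/g\to1$; in \cite{DN} the same symbol allows any positive limit. We write $f\in\RV_a$ if $f(t)\sim t^a\ell(t)$ at infinity with $\ell$ slowly varying. Euler's constant is $\gamma_E$.

\begin{assumption}
The kernel $K$ is real, even and locally integrable, and satisfies one of the following.
\begin{itemize}
\item[(P)] $e^{-\epsilon t}K(t)\in L^1(0,\infty)$ for all $\epsilon>0$, and $\re\wt K\ge0$ on $\Hp$.
\item[(I)] $K(t)>0$ for $t\ne0$, $K$ is eventually nonincreasing and tends to $0$, and $\Kcos(\omega)>0$ for $\omega\neq0$.
\end{itemize}
\end{assumption}

The inequality in (P) says that $K$ is positive definite, as any covariance must be. Condition (I) is the standing assumption of \cite{MN,DN}, and it implies (P) by Lemma \ref{lem:IP}. It holds if $K$ is strictly convex on $(0,\infty)$ and tends to $0$. Define
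\[
Z(s)=ms+\gamma+\beta\wt K(s),\qquad J(t)=\gamma+\beta\int_0^tK(x)\d x,\qquad N(t)=2\int_0^tJ(x)\d x .
\]
Thus $N(t)$ is the variance of the total random force integrated over $[0,t]$.

By the \emph{solution} we mean the centered stationary Gaussian process $V$ whose covariance has Laplace transform $1/Z$. Proposition \ref{prop:wp} shows that it exists under (P) and solves the GLE in Kubo's initial value form. It coincides with the weak solution of \eqref{eq:gle} in all cases treated in \cite{MN,DN}.

\begin{theorem}\label{thm:general}
Assume \textup{(P)} and let $0<\alpha<2$. Then $M\in\RV_\alpha$ if and only if $N\in\RV_{2-\alpha}$. In that case
\[
M(t)N(t)\sim\frac{4t^2}{\Gamma(1+\alpha)\Gamma(3-\alpha)} .
\]
\end{theorem}

For instance, if $1<\alpha<2$, $K(t)\sim-Ct^{-\alpha}$ with $C>0$, and $J(\infty)=0$, then $M$ grows like $t^\alpha$. The range of $\alpha$ cannot be enlarged. With $\gamma=0$, the kernel $K\equiv1$ has $N=\beta t^2$ and periodic $M$, while $K\equiv0$ has $N=0$ and $M=t^2/m$.

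Under (I) we can describe $M$ without any regular variation. For a bounded nonincreasing function $L\ge0$ tending to $0$, let
\begin{equation}\label{eq:U}
u(t)+\int_0^tL(t-x)u(x)\d x=1,\qquad U(t)=\int_0^tu(x)\d x .
\end{equation}
Then $U$ is the renewal function of the subordinator with unit drift and L\'evy tail $L$.

\begin{theorem}\label{thm:renewal}
Assume \textup{(I)} and $K\notin L^1$. Let $\rho\ge0$ be such that $K(t)-K(t+1)=O(t^{-\rho})$; the value $\rho=0$ is always allowed. There is a bounded nonincreasing $L$, with $L(t)=\beta K(t)$ and $1+\int_0^tL=J(t)$ for all large $t$, such that
\[
M(t)=2U(t)+R(t),\qquad R(t)\to0,\qquad R(t)=O(t^{-\rho}),\qquad t\to\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:monotone}
Assume \textup{(I)}.

\noindent\textup{(a)} We have
\[
1\le\liminf_{t\to\infty}\frac{M(t)J(t)}{2t}\le\limsup_{t\to\infty}\frac{M(t)J(t)}{2t}\le2 .
\]

\noindent\textup{(b)} For $0\le\alpha<1$, $M\in\RV_\alpha$ if and only if $K\in\RV_{-\alpha}$. In that case
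\[
M(t)\sim\frac{2}{\Gamma(1+\alpha)\Gamma(1-\alpha)\,\beta K(t)} .
\]

\noindent\textup{(c)} $M\in\RV_1$ if and only if $J\in\RV_0$. In that case $M(t)\sim2t/J(t)$.
\end{theorem}

So, under (I), $M(t)\sim2t/(c\log t)$ exactly when $J(t)\sim c\log t$. The hypothesis $tK(t)\to C_1$ of \cite[Theorem 2.2]{DN} corresponds to the next order.

\begin{theorem}\label{thm:critical}
Let $C_1>0$.

\noindent\textup{(a)} If \textup{(P)} holds and $tK(t)\to C_1$, then $2t/M(t)=J(t)-\beta C_1+o(1)$.

\noindent\textup{(b)} If \textup{(I)} holds, then $tK(t)\to C_1$ if and only if
\begin{equation}\label{eq:deHaan}
\frac{2\lambda t}{M(\lambda t)}-\frac{2t}{M(t)}\to\beta C_1\log\lambda\qquad\text{for every }\lambda>0 .
\end{equation}
\end{theorem}

\begin{remark}
The kernel $K(t)=\big(1+\frac12\sin\log(1+t)\big)/(1+t)$, $t\geq0$, is strictly convex, because $\frac12|(i-1)(i-2)|<2$. Also $\int_0^tK=\log t+O(1)$. Hence $M(t)\sim2t/(\beta\log t)$, although $tK(t)$ has no limit. Since $\Kcos(\omega)=\int_0^{1/\omega}K+O(1)\sim|\log\omega|$ as $\omega\downarrow0$, this kernel also shows that the Tauberian statement \cite[Proposition 3.3]{DN} fails as stated. A correct converse for cosine transforms, of the same de Haan type as \eqref{eq:deHaan}, is due to Inoue \cite{Inoue95}.
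\end{remark}

We now turn to rates.

\begin{theorem}\label{thm:subrate}
Let $0<\alpha<1$ and $C_\alpha,\delta>0$. Suppose that $t^\alpha K(t)=C_\alpha+O(t^{-\delta})$, and put
\[
\mathcal E(t)=\frac{M(t)}{t^\alpha}-\frac{2\sin(\pi\alpha)}{\pi\alpha\beta C_\alpha}.
\]

\noindent\textup{(a)} Assume \textup{(I)}. Let $\eta=\min\{\delta,1-\alpha\}$. Let $\ell_\delta(t)=\log(e+t)$ if $\delta=1-\alpha$, and $\ell_\delta=1$ otherwise. Then
\[
\mathcal E(t)=O\big(t^{-\eta}\ell_\delta(t)\big).
\]
For every choice of the parameters there is such a kernel for which $O$ cannot be replaced by $o$.

\noindent\textup{(b)} Assume only \textup{(P)}. Let
\[
\kappa=\max\{2\alpha,1-2\alpha\},\qquad \eta_*=\min\Big\{\alpha,\;1-\alpha,\;\frac{2\alpha\delta}{\kappa}\Big\}.
\]
If $2\alpha\delta/\kappa\neq\min\{\alpha,1-\alpha\}$, then $\mathcal E(t)=O(t^{-\eta_*})$. In the borderline case, $\mathcal E(t)=O(t^{-\eta'})$ for every $\eta'<\eta_*$. If $\gamma=0$, then for every choice of the other parameters there is such a kernel for which $\mathcal E(t)$ is not $o(t^{-\eta_*})$.
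\end{theorem}

\begin{theorem}\label{thm:otherrates}
Assume \textup{(P)}.

\noindent\textup{(a)} Suppose that $K\in L^1$ and $Z(0)>0$. With $H(t)=\int_0^\infty\min\{t,x\}|K(x)|\d x$,
\begin{equation}\label{eq:diff}
M(t)=\frac{2t}{Z(0)}+\frac{2\beta}{Z(0)^2}\int_0^\infty\min\{t,x\}K(x)\d x+o(H(t))+O(1).
\end{equation}
In particular, if $t^{\beta_0}K\in L^1(0,\infty)$ with $\beta_0>0$, then $M(t)/t-2/Z(0)=O(t^{-\min\{\beta_0,1\}})$. This exponent is optimal, even under \textup{(I)}.

\noindent\textup{(b)} Suppose that $tK(t)=C_1+O(t^{-\delta})$ with $C_1>0$ and $0<\delta<1$. Put $c=\beta C_1$ and define $b>0$ by $c\log b=\lim_{t\to\infty}(J(t)-c\log t)-c\gamma_E$. Then
\begin{equation}\label{eq:critrate}
M(t)=\frac{2t}{c}\int_0^1\frac{(bt)^{-x}}{\Gamma(2-x)}\d x+O\Big(\frac{t^{1-\delta}}{\log^2t}\Big).
\end{equation}
Here $O$ cannot be replaced by $o$, even under \textup{(I)}.
\end{theorem}

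The exponent in \cite[Theorem 2.5(a)]{DN} is $\min\{\beta_0/2,1\}$. By Watson's lemma, \eqref{eq:critrate} gives a complete expansion of $M(t)/t$ in powers of $1/\log(bt)$, whose first term is \cite[Theorem 2.6]{DN}. Formula \eqref{eq:diff} is an analogue of Sgibnev's second order renewal theorem \cite{Sgibnev}.

\section{Abelian--Tauberian analysis of memory}\label{sec:tools}

From now on, $f\lesssim g$ means $f\le Cg$, where $C$ may depend on the kernel and on the fixed parameters. Convolutions are taken on $[0,\infty)$, and $x_-=\max\{-x,0\}$.

Under (I), choose $A>0$ such that $K$ is nonincreasing on $[A,\infty)$. We may assume that it is right-continuous there. Let $\Pi$ be the finite measure on $(A,\infty)$ with $\Pi(t,\infty)=\beta K(t)$ for $t\ge A$, and let $K_c=\beta(K-K(A))1_{(0,A)}$. Then
\begin{equation}\label{eq:decomp}
\beta s\wt K(s)=s\wt K_c(s)+\int(1-e^{-sx})\,\Pi(\mathrm dx).
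\end{equation}

\begin{lemma}\label{lem:IP}
Under \textup{(I)}, $\wt K$ extends continuously to $\overline\Hp\setminus\{0\}$, and $\re\wt K>0$ there. Moreover, $\wt K(i\omega)=\Kcos(\omega)-i\Ksin(\omega)$.
\end{lemma}

\begin{proof}
The extension is given by \eqref{eq:decomp}, and integration by parts identifies the boundary values. The same formula shows that, in $\overline\Hp$, $\wt K(s)\to0$ at infinity and $\wt K(s)=o(1/|s|)$ at $0$. Hence $z\mapsto\re\wt K(1/z)$ is harmonic in $\Hp$, has nonnegative boundary values, and is $o(|z|)$ at infinity. It is nonnegative by the Phragm\'en--Lindel\"of theorem, and positive by the minimum principle.
\end{proof}

We use Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} in the following form. If $G\ge0$ is nondecreasing, $a\ge0$ and $\ell$ is slowly varying, then
\begin{equation}\label{eq:karamata}
G(t)\sim t^a\ell(t)\quad(t\to\infty)\iff\wt G(s)\sim\Gamma(1+a)s^{-1-a}\ell(1/s)\quad(s\downarrow0).
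\end{equation}
An MSD need not be monotone, but the triangle inequality can replace monotonicity.

\begin{lemma}\label{lem:taub}
If $a>0$, then \eqref{eq:karamata} holds for every continuous $G\ge0$ such that $|\sqrt{G(t)}-\sqrt{G(t')}|\le\sqrt{G(|t-t'|)}$ for all $t,t'\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:karamata} for the primitive, the right-hand statement is equivalent to $\int_0^tG\sim t^{1+a}\ell(t)/(1+a)$. This follows from the left-hand statement by integration. Conversely, Minkowski's inequality gives
\[
\bigg|\sqrt{G(t)}-\Big(\frac1{\varepsilon t}\int_t^{t+\varepsilon t}G\Big)^{1/2}\bigg|\le\Big(\frac1{\varepsilon t}\int_0^{\varepsilon t}G\Big)^{1/2}.
\]
Divide by $\sqrt{t^a\ell(t)}$ and let $t\to\infty$. The two averages contribute the square roots of $((1+\varepsilon)^{1+a}-1)/((1+a)\varepsilon)$ and $\varepsilon^a/(1+a)$. These tend to $1$ and $0$ as $\varepsilon\to0$.
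\end{proof}

The next lemma bounds a function using only a lower bound on a real part. As in Tauberian theorems of Wiener--Ikehara type, positivity will then control the high frequencies.

\begin{lemma}\label{lem:inv}
Let $t>0$. Let $D$ be real and continuous on $[0,\infty)$, with Laplace transform absolutely convergent on $\Hp$. Suppose that $\Theta(s)=s^2\wt D(s)/2$ is $O(|s|^\theta)$ on $\{\re s\ge1/t\}$ for some $\theta<1$. Then
\[
|D(t)|\le10\,t\,|\Theta(2/t)|+7\int_\R\frac{(\re\Theta(s))_-}{|s|^2}\d\omega,\qquad s=\frac1t+i\omega .
\]
\end{lemma}

\begin{proof}
Put $\epsilon=1/t$. Cauchy's theorem and the symmetry $\Theta(\bar s)=\overline{\Theta(s)}$ give
\begin{equation}\label{eq:schwarz}
\Theta(z)=\frac1\pi\int_\R\re\Theta(s)\,\frac{z-\epsilon}{(z-\epsilon)^2+\omega^2}\d\omega,\qquad\re z>\epsilon .
\end{equation}
The fraction is the Laplace transform of $e^{\epsilon x}\cos\omega x$. Multiplying by $2/z^2$ and using uniqueness of Laplace transforms, we get
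\[
D(x)=\frac2\pi\int_\R\re\Theta(s)\,\re\frac{e^{sx}-1-sx}{s^2}\d\omega .
\]
Since $|e^{st}|=e$ and $\re(t/s)=|s|^{-2}$, it follows that $|D(t)|\le\frac{10}\pi\int|\re\Theta|\,|s|^{-2}\d\omega$. Now use $|x|=x+2x_-$, and note that $\int\re\Theta\,|s|^{-2}\d\omega=\pi t\,\Theta(2/t)$ by \eqref{eq:schwarz}.
\end{proof}

Finally, we need a weighted Wiener lemma. Fix $\rho\ge0$. Let $\mathcal B$ be the Banach space of $f\in L^1(0,\infty)$ with $[f]_\rho:=\operatorname{ess\,sup}(1+t)^\rho|f(t)|<\infty$. If $t=t_1+\dots+t_n$, then some $t_i$ is at least $t/n$. Therefore
\begin{equation}\label{eq:prod}
[f_1*\dots*f_n]_\rho\le n^\rho\sum_i[f_i]_\rho\prod_{j\ne i}\|f_j\|_1 .
\end{equation}
So $\mathcal A=\{a+\wt f:a\in\R,\ f\in\mathcal B\}$ is an algebra of continuous functions on $\overline\Hp$. We apply $\|\cdot\|_1$ and $[\cdot]_\rho$ to $\wt f$ as well as to $f$. The following lemma is of a standard type; compare \cite{Brandenburg}.

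\begin{lemma}\label{lem:wiener}
If $a+\wt f\in\mathcal A$ has no zero in $\overline\Hp$ and $a\ne0$, then $1/(a+\wt f)\in\mathcal A$.
\end{lemma}

\begin{proof}
Take $a=1$. By the Paley--Wiener theorem \cite[Theorem 2.4.1]{GLS}, $1/(1+\wt f)=1+\wt g$ with $g\in L^1(0,\infty)$. Choose a bounded, compactly supported $g_0$ close to $g$ in $L^1$. Then $(1+\wt f)(1+\wt g_0)=1-\wt h$, with $h\in\mathcal B$ and $\|h\|_1<1$. By \eqref{eq:prod}, $\sum_{n\geq1}h^{*n}$ converges in $\mathcal B$. Hence $(1+\wt g_0)/(1-\wt h)\in\mathcal A$.
\end{proof}

\section{Well-posedness and the renewal representation}\label{sec:wp}

Let $Y(t)=\sqrt\beta\int_0^tF+\sqrt{2\gamma}\,W(t)$. This is the centered Gaussian process with stationary increments and variance $N$. Kubo's form of the GLE starts the memory integral at time $0$. After integration it reads
\begin{equation}\label{eq:ivp}
mV(t)=mV(0)-(J*V)(t)+Y(t),
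\end{equation}
where $V(0)$ is independent of $Y$ and has law $\mathcal N(0,1/m)$. Part (b) below is the fluctuation--dissipation theorem of \cite{Kubo}; see \cite{Hanke} for a thorough treatment of integrable kernels.

\begin{proposition}\label{prop:wp}
Assume \textup{(P)}.

\noindent\textup{(a)} There is an even measure $\nu$ of mass $1/m$ such that $1/Z(s)=\int(s-i\omega)^{-1}\nu(\mathrm d\omega)$. The stationary process with spectral measure $\nu$ has
\begin{equation}\label{eq:M}
M(t)=2\int_\R\frac{1-\cos\omega t}{\omega^2}\,\nu(\mathrm d\omega),\qquad \wt M(s)=\frac2{s^2Z(s)} .
\end{equation}

\noindent\textup{(b)} On $[0,\infty)$ this process has the law of the solution of \eqref{eq:ivp}. In particular, $M(t)$ depends only on the restriction of $K$ to $[0,t]$.

\noindent\textup{(c)} Under \textup{(I)}, $\nu$ has the density
\[
\widehat r(\omega)=\frac1\pi\,\frac{\gamma+\beta\Kcos(\omega)}{[\gamma+\beta\Kcos(\omega)]^2+[m\omega-\beta\Ksin(\omega)]^2}.
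\]
\end{proposition}

This density is the one that characterizes the weak solutions in \cite[Theorem 4.3]{MN} and \cite[Theorem 4.2]{DN}.

\begin{proof}
(a) We have $\re(1/Z)>0$ on $\Hp$, and $s/Z(s)\to1/m$ as $s\to+\infty$. So $\nu$ exists by the Herglotz--Nevanlinna representation, and it is even because $Z$ is real on $(0,\infty)$. The covariance $r(t)=\int e^{i\omega t}\nu(\mathrm d\omega)$ has $\wt r=1/Z$. Formula \eqref{eq:M} follows from $M(t)=2\int_0^t(t-x)r(x)\d x$.

(b) Equation \eqref{eq:ivp} is a Volterra equation with a continuous kernel. It has a unique solution, which is Gaussian and satisfies $Z(s)\wt V(s)=mV(0)+s\wt Y(s)$ for large $s$. Also,
\[
\E\big[ss'\wt Y(s)\wt Y(s')\big]=\frac{2\gamma+\beta\wt K(s)+\beta\wt K(s')}{s+s'} .
\]
Hence $\E[\wt V(s)\wt V(s')]=(\wt r(s)+\wt r(s'))/(s+s')$, which is the double Laplace transform of $r(t-t')$.

(c) By Lemma \ref{lem:IP} and Stieltjes inversion, $\nu$ has density $\pi^{-1}\re(1/Z(i\omega))=\widehat r(\omega)$ away from $0$. Moreover, $\nu(\{0\})=\lim_{s\downarrow0}s/Z(s)=0$, since $Z(s)\ge\beta\wt K(1)>0$ for $0<s\le1$.
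\end{proof}

We recall some facts about \eqref{eq:U}. We have $\wt u=1/\phi$, where $\phi(s)=s+s\wt L(s)$. Let $\tau=1/L(0+)$, and let $\mu$ be the probability measure with tail $\tau L$. Put
\begin{equation}\label{eq:eg}
\se=\frac1{1+\tau s},\qquad\sg=\se\int e^{-sx}\mu(\mathrm dx),\qquad\text{so that}\qquad\tau\se\phi=1-\sg .
\end{equation}
Then $\wt u=\tau\se\sum_{n\ge0}\sg^n$, so $u\ge0$. The function $U(t)$ is the expected time that the subordinator spends in $[0,t]$, and it is subadditive by the strong Markov property \cite[Chapter III]{Bertoin}.

Banach algebra methods are classical in renewal theory. With infinite mean, however, $s/\phi(s)$ can be unbounded near $0$ (Ibragimov; see \cite{GT}). To get around this, we choose $L$ so that $\phi(s)$ and $sZ(s)$ agree to high order at $0$.

\begin{proof}[Proof of Theorem \ref{thm:renewal}]
Fix an integer $k>2\rho+5$, and put $\psi(s)=sZ(s)$.

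\smallskip\noindent\textbf{Step 1: matching moments.} Consider the vectors $(\int x^jf\d\Pi)_{j=1}^{2k}$, where $f$ ranges over compactly supported Borel functions with $|f|\le1$. They form a convex set. If this set were not all of $\R^{2k}$, it would lie in a half-space. Then $\int|p|\d\Pi<\infty$ for some nonzero polynomial $p$ with $p(0)=0$. This is impossible, because $K\notin L^1$ gives $\int x\,\Pi(\mathrm dx)=\infty$. So we can prescribe these $2k$ moments.

Set $L(t)=\int_{(t,\infty)}(1+f)\d\Pi$. This function is bounded and nonincreasing, and it equals $\beta K$ for large $t$. By \eqref{eq:decomp},
\begin{equation}\label{eq:psiphi}
\psi(s)-\phi(s)=ms^2+(\gamma-1)s+s\wt K_c(s)-\int(1-e^{-sx})f(x)\,\Pi(\mathrm dx).
\end{equation}
The right side is entire and vanishes at $0$. We choose $f$ so that it is $O(s^{2k+1})$. The vanishing of the coefficient of $s$ says that $1+\int_0^tL=J(t)$ for large $t$.

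\smallskip\noindent\textbf{Step 2: the renewal series.} In the notation \eqref{eq:eg}, put $\sigma=1-\se=\tau s\se$ and $\sfb=1-\sg$. We claim that
\begin{equation}\label{eq:claim}
\sigma^k/\sfb\in\mathcal A .
\end{equation}
Since $\mu(t,t+1]\lesssim(1+t)^{-\rho}$, the function $\sg$ is the transform of a probability density in $\mathcal B$. By \eqref{eq:prod}, $[\sigma\sg^n]_\rho\lesssim n^{1+\rho}$ for $n\geq1$.

Next, $\se^n$ is the transform of the density $p_n$ of a Gamma variable $S_n$ with mean $n\tau$, and $p_{n+1}(x)=p_n(x)\,x/(n\tau)$. Therefore
\[
\|\sigma\sg^n\|_1\le\|p_n-p_{n+1}\|_1=\E\Big|1-\frac{S_n}{n\tau}\Big|\le n^{-1/2}.
\]
For $n\ge k$, write $\sigma^k\sg^n=\prod_{i=1}^k\sigma\sg^{n_i}$ with all $n_i\ge\lfloor n/k\rfloor$. Then \eqref{eq:prod} gives
\[
\|\sigma^k\sg^n\|_1+[\sigma^k\sg^n]_\rho\lesssim n^{1+\rho-(k-1)/2}.
\]
This is summable, which proves \eqref{eq:claim}.

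\smallskip\noindent\textbf{Step 3: inversion.} Put $\sa=\tau\se^2\psi$ and $\sfq=\sa-\se\sfb=\tau\se^2(\psi-\phi)$. By \eqref{eq:psiphi}, $\sfq=m/\tau+\wt q_0$, where $q_0$ is bounded and decays exponentially.

Suppose that a function $a+\wt q$, with $q$ bounded and exponentially decaying, vanishes at $0$. Then its quotient by $s$ is the transform of $-\int_t^\infty q$. Since $1/\sigma=1+1/(\tau s)$, its quotient by $\sigma$ is again of the same form. Iterating, we get $\sfq/\sigma^{2k+1}\in\mathcal A$. Consequently,
\[
\frac\sa\sfb=\se+\sigma^{k+1}\cdot\frac{\sfq}{\sigma^{2k+1}}\cdot\frac{\sigma^k}\sfb\in\mathcal A .
\]
This function equals $1$ at $s=0$ and tends to $m/\tau$ as $s\to+\infty$. On $\overline\Hp\setminus\{0\}$ we have $|\sg|<1$, and $\sa\neq0$ by Lemma \ref{lem:IP}. So Lemma \ref{lem:wiener} gives $\sfb/\sa\in\mathcal A$. Finally, by \eqref{eq:M},
\[
\frac{\wt M}2-\wt U=-\frac{\psi-\phi}{s\psi\phi}=-\tau^2\se^2\cdot\frac{\sfq}{\sigma^{2k+1}}\cdot\Big(\frac{\sigma^k}\sfb\Big)^2\cdot\frac\sfb\sa .
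\]
Thus $R=a\,p_2+p_2*h$ for some $a\in\R$ and $h\in\mathcal B$. This function belongs to $\mathcal B$ and tends to zero.
\end{proof}

\section{Asymptotics of the MSD}\label{sec:asymp}

In this section we prove the three criteria. The first uses only \eqref{eq:M} and Lemma \ref{lem:taub}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The functions $M$ and $N$ are variances of mean-square continuous processes with stationary increments, so Lemma \ref{lem:taub} applies to both. Since $\wt N=2(\gamma+\beta\wt K)/s^2$, formula \eqref{eq:M} gives
\[
\wt M(s)\big(\wt N(s)+2m/s\big)=4s^{-4}.
\]
As $\alpha<2$, the term $2m/s$ is negligible, as $s\downarrow0$, compared with $s^{\alpha-3}$ times any slowly varying function. Hence $\wt M\sim\Gamma(1+\alpha)s^{-1-\alpha}\ell(1/s)$ if and only if $\wt N\sim4s^{\alpha-3}/(\Gamma(1+\alpha)\ell(1/s))$. Now apply Lemma \ref{lem:taub} with $a=\alpha$ and with $a=2-\alpha$.
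\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
If $K\in L^1$, then $N(t)\sim2J(\infty)t$, so $M(t)\sim2t/J(\infty)$ by Theorem \ref{thm:general}. This proves (a) and (c), and both conditions in (b) fail.

Now let $K\notin L^1$. Take $L$ from Theorem \ref{thm:renewal}, and put $J_L(t)=1+\int_0^tL$. What follows is classical renewal theory \cite{Erickson}, \cite[Section 8.6]{BGT}. Integrating \eqref{eq:U} gives $t=U(t)+(L*U)(t)$. Since $L$ is nonincreasing and $U$ is nondecreasing and subadditive,
\[
U(t)\int_0^tL\ \ge\ (L*U)(t)\ \ge\ \int_0^tL(x)\,\frac{U(t-x)+U(x)}2\d x\ \ge\ \frac{U(t)}2\int_0^tL .
\]
Thus $t\le U(t)J_L(t)\le2t$. As $J_L(t)=o(t)$, we have $U\to\infty$, and so $M\sim2U$. This proves (a).

Next, $\wt U\wt J_L=s^{-3}$. Let $0\le\alpha\le1$. By \eqref{eq:karamata}, $U\in\RV_\alpha$ if and only if $J_L\in\RV_{1-\alpha}$, and then
\[
U(t)J_L(t)\sim\frac{t}{\Gamma(1+\alpha)\Gamma(2-\alpha)} .
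\]
This gives (c). For $\alpha<1$, the monotone density theorem \cite[Theorem 1.7.2]{BGT} shows that $J_L\in\RV_{1-\alpha}$ if and only if $L\in\RV_{-\alpha}$. In that case $J_L(t)\sim tL(t)/(1-\alpha)$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Put $c=\beta C_1$.

(a) Let $\Lambda=Z(1/t)$, and let $\Delta_t(z)=Z(z/t)-\Lambda$ for $\re z\ge1$. Substitute $x=ty$ in the Laplace integrals. Dominated convergence gives
\[
\Lambda-J(t)\to c\int_0^\infty\frac{e^{-y}-1_{y<1}}y\d y=-c\gamma_E,\qquad
\Delta_t(z)\to c\int_0^\infty\frac{e^{-zy}-e^{-y}}y\d y=-c\log z .
\]
In particular, $\Lambda\sim c\log t$. From $|e^{-zy}-e^{-y}|\le e^{-y}\min\{2,|z-1|y\}$ we also get $|\Delta_t(z)|\lesssim|z|/t+\log(2+|z|)$.

Apply Lemma \ref{lem:inv} to
\[
\Theta(s)=\frac1{Z(s)}-\frac1\Lambda-\frac{c\log(ts)}{\Lambda^2},\qquad
D(x)=M(x)-\frac{2x}\Lambda-\frac{2cx}{\Lambda^2}\Big(1-\gamma_E-\log\frac xt\Big).
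\]
For fixed $z$ we have $\Lambda^2\Theta(z/t)\to0$. Moreover,
\[
\Lambda^2\re\Big(\frac1{Z(z/t)}-\frac1\Lambda\Big)\ge-\min\{\Lambda,2|\Delta_t(z)|\}.
\]
This is direct when $|\Delta_t|\le\Lambda/2$, and otherwise it follows from $\re(1/Z)\ge0$. Treating $|z|\le t$ and $|z|>t$ separately, we obtain $\Lambda^2(\re\Theta(z/t))_-\lesssim\log(2+|z|)$. By dominated convergence, $D(t)=o(t/\Lambda^2)$. Hence
\[
2t/M(t)=\Lambda-c(1-\gamma_E)+o(1)=J(t)-c+o(1).
\]

(b) The direct implication follows from (a). Conversely, let $g(t)=2t/M(t)$, and assume \eqref{eq:deHaan}. Then $e^g\in\RV_c$, so $g(t)\sim c\log t$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give $|g(yt)-g(t)|\lesssim1+|\log y|$ when $t$ and $yt$ are large. By \eqref{eq:M},
\[
\frac1{Z(1/t)}=\int_0^\infty\frac{ye^{-y}}{g(yt)}\d y .
\]
Since $1/g$ is bounded, the range $y\le t^{-1/2}$ contributes $O(1/t)$. On the remaining range, $g(yt)\ge g(t)/3$ for large $t$. Dominated convergence gives
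\[
g(t)^2\Big(\frac1{Z(1/t)}-\frac1{g(t)}\Big)\to-c\int_0^\infty ye^{-y}\log y\d y .
\]
So $Z(1/t)-g(t)$ converges. Therefore $\wt K(s)-\wt K(\lambda s)\to C_1\log\lambda$ as $s\downarrow0$, for every $\lambda>0$.

As $\wt K$ is convex, this implies $-s\wt K'(s)\to C_1$. By \eqref{eq:karamata}, $\int_0^txK(x)\d x\sim C_1t$. For $\lambda>1$ and large $t$, the integral $\int_t^{\lambda t}xK(x)\d x$ lies between $\frac12(\lambda^2-1)t^2K(\lambda t)$ and $\frac12(\lambda^2-1)t^2K(t)$. Letting $t\to\infty$ and then $\lambda\downarrow1$, we get $tK(t)\to C_1$.
\end{proof}

\section{Optimal bounds for the asymptotic behavior of the MSD}\label{sec:rates}

We first prove all the upper bounds, and then show that they are optimal. In the subdiffusive regime we write
\[
c=\beta C_\alpha,\qquad Z_0(s)=c\,\Gamma(1-\alpha)s^{\alpha-1},\qquad U_0(t)=\frac{\sin\pi\alpha}{\pi\alpha c}\,t^\alpha .
\]
Then $\wt U_0=1/(s^2Z_0)$ and $t^\alpha\mathcal E=M-2U_0$. As in Theorem \ref{thm:subrate}, $\eta=\min\{\delta,1-\alpha\}$.

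\begin{proof}[Proof of the upper bound in Theorem \ref{thm:subrate}\textup{(a)}]
Apply Theorem \ref{thm:renewal} with $\rho=\alpha+\eta$. It then suffices to show that $U-U_0=O(t^p\ell_\delta(t))$, where $p=\alpha-\eta\in(-1,1)$. Put $E(t)=L(t)-ct^{-\alpha}$. We have $|E(t)|\lesssim t^{-\alpha}$ for $t\le1$, and
\begin{equation}\label{eq:E}
|E(t)|\lesssim t^{-\alpha-\eta},\qquad\int_0^t|E|\lesssim t^{1-\alpha-\eta}\ell_\delta(t),\qquad t\ge1 .
\end{equation}

\smallskip\noindent\textbf{Step 1: a supersolution.} We claim that
\begin{equation}\label{eq:barrier}
u(t)+\int_0^tu(t-x)(1+x)^{-\eta}\d x\lesssim(1+t)^p .
\end{equation}
For $T\ge1$, let $B(t)=(T+t)^p$ and $h=B'+T^pL+L*B'$. By \eqref{eq:U}, $T^pu+u*h=B$. Since $u\ge0$, it is enough to find one $T$ for which $h(t)\gtrsim(1+t)^{-\eta}$ on $(0,\infty)$.

If $p\ge0$, take $T=1$. Then $h\ge LB$, because $L$ is nonincreasing, and we are done.

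Let $p<0$, and put $t_T=(1-\alpha)T/2$. For $t\le t_T$, the bound $|B'|\le T^{p-1}$ gives
\[
h(t)\ge T^pL(t_T)-T^{p-1}\Big(1+\int_0^{t_T}L\Big)=T^pL(t_T)\Big(\frac12+o(1)\Big),\qquad T\to\infty .
\]
For $t\ge t_T$, write $h=h_0+(B'+T^pE+E*B')$, where
\begin{align*}
h_0(t)&=c\,\frac{\mathrm d}{\mathrm dt}\int_0^t(t-x)^{-\alpha}B(x)\d x\\
&=c\,\frac{\mathrm d}{\mathrm dt}\bigg[\frac{\Gamma(1-\alpha)\Gamma(1+p)}{\Gamma(2-\eta)}(T+t)^{1-\eta}-\int_0^T(T+t-y)^{-\alpha}y^p\d y\bigg].
\end{align*}
The last integral decreases in $t$. So $h_0(t)\ge c_1(T+t)^{-\eta}$, with $c_1>0$ independent of $T$. Splitting $E*B'$ at $t/2$ and using \eqref{eq:E}, we find, uniformly in large $T$,
\[
|h(t)-h_0(t)|\lesssim t^{-\eta}\big(T^pt^{-\alpha}+t^{-\eta}\ell_\delta(t)\big),\qquad t\ge t_T .
\]
For large $T$ this is at most $\frac12c_1(T+t)^{-\eta}$ on $[t_T,\infty)$. This proves \eqref{eq:barrier}.

\smallskip\noindent\textbf{Step 2: comparison.} We have $(ct^{-\alpha})*U_0'=1$. Hence $U_0'+L*U_0'=1+Q$, where $Q=U_0'+E*U_0'$. Convolving with $u$ gives $U_0-U=u*Q$. Now $|Q(t)|\lesssim t^{\alpha-1}$ for $t\le1$. Splitting the convolution at $t/2$ and using \eqref{eq:E}, we get $|Q(t)|\lesssim t^{-\eta}\ell_\delta(t)$ for $t\ge1$. By \eqref{eq:barrier}, $|u*Q|(t)\lesssim t^p\ell_\delta(t)$ for large $t$.
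\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:subrate}\textup{(b)}]
The borderline statement follows from the main one by decreasing $\delta$. If $\alpha<1/2$ and $\delta\ge1-\alpha$, we may move $\delta$ into $(\kappa/2,1-\alpha)$ without changing $\eta_*$. Two cases remain, and in each we choose a frequency $\lambda\in[1/t,1]$:
\begin{itemize}
\item[(i)] $\delta<1-\alpha$ and $2\delta\ne\kappa$; here we put $\lambda=\min\{1,t^{-1+2\delta/\kappa}\}$.
\item[(ii)] $\alpha\ge1/2$ and $\delta>1-\alpha$; here we put $\lambda=1$.
\end{itemize}
In both cases $\lambda^{-\alpha}\le t^{\alpha-\eta_*}$ and $\eta\ge\eta_*$. Now let $E=\beta K-ct^{-\alpha}$. It satisfies \eqref{eq:E} for large $t$, with $\ell_\delta=1$. Put
\[
\Delta=Z-Z_0=ms+\gamma+\wt E,\qquad y=\frac\Delta{Z_0},\qquad\chi=\Big(1+\frac s\lambda\Big)^{-3}.
\]
We apply Lemma \ref{lem:inv} to
\[
\Theta=\frac1Z-\frac1{Z_0}+\frac{\chi y}{Z_0}=\frac1{Z_0}\Big(\frac{y^2}{1+y}-(1-\chi)y\Big).
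\]
This corresponds to $D=M-2U_0+G$, where $G$ is a fixed multiple of $mw'+\gamma w+E*w$ and $\wt w=s^{-2\alpha}\chi$.

\smallskip\noindent\textbf{Step 1: the linear terms.} The function $\chi$ is the transform of $\frac12\lambda^3x^2e^{-\lambda x}$. Uniformly in $\lambda\le1$, this density and its derivative are bounded in $L^1$ and are $O(1/x)$. Hence $|w(x)|+|w'(x)|\lesssim x^{2\alpha-1}$. By \eqref{eq:E}, $|G(t)|\lesssim t^{\alpha-\eta}$. Also $|y(2/t)|\lesssim t^{-\eta}$, so $t|\Theta(2/t)|\lesssim t^{\alpha-\eta}$.

\smallskip\noindent\textbf{Step 2: the negative part.} We claim that, on $\Hp$,
\begin{equation}\label{eq:neg}
(\re\Theta)_-\lesssim|Z_0|^{-1}\big(|\chi y|^2+\min\{1,|s|/\lambda\}^2\big).
\end{equation}
If $|s|\le\lambda$ and $|y|\le1/2$, this follows from the second expression for $\Theta$, since $|\chi|\ge1/8$ and $|1-\chi|\le3|s|/\lambda$. Otherwise, $\re(1/Z)\ge0$ gives $(\re\Theta)_-\le|Z_0|^{-1}(1+|\chi y|)$. This suffices, because then $|s|\ge\lambda$ or $|\chi y|\ge1/16$.

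Integrate \eqref{eq:neg} against $|s|^{-2}\d\omega$ along $s=1/t+i\omega$. The second term contributes $O(\lambda^{-\alpha})$. It remains to bound
\[
\int_\R|\chi|^2|s|^{1-3\alpha}|\Delta|^2\d\omega .
\]

\smallskip\noindent\textbf{Step 3: the quadratic term.} In case (ii), put $E_2=0$. In case (i), put $E_2=E1_{[A,\infty)}$, with $A\geq1$ so large that $|E(x)|\lesssim x^{-\alpha-\delta}$ for $x\ge A$. Then $|\Delta-\wt E_2|\lesssim1+|s|$. This part contributes
\[
\lesssim\int_\R(1+|s|)^{-4}|s|^{1-3\alpha}\d\omega\lesssim\max\{1,t^{2\alpha-1}\}\le t^{\alpha-\eta_*}.
\]
In case (i), let $\vartheta=\kappa+2\alpha-1\ge0$. Then $s^{-\vartheta/2}\wt E_2$ is the transform of the fractional integral of $E_2$ of order $\vartheta/2$. That function vanishes on $[0,A)$, and it is $O(x^{\vartheta/2-\alpha-\delta})$ because $\alpha+\delta<1$. By Plancherel's theorem,
\[
\int_\R|s|^{-\vartheta}|\wt E_2|^2\d\omega\lesssim\int_A^\infty x^{\kappa-1-2\delta}e^{-2x/t}\d x\lesssim\max\{1,t^{\kappa-2\delta}\}=\lambda^{-\kappa}.
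\]
Finally, $|\chi|^2|s|^{1-3\alpha+\vartheta}=|\chi|^2|s|^{\kappa-\alpha}\lesssim\lambda^{\kappa-\alpha}$. So $E_2$ contributes $O(\lambda^{-\alpha})$, and Lemma \ref{lem:inv} gives $M-2U_0=O(t^{\alpha-\eta_*})$.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{thm:otherrates}]
(a) Let $\Delta(\omega)=Z(i\omega)-Z(0)$. Choose $\omega_0>0$ such that $|\Delta|\le Z(0)/2$ on $[-\omega_0,\omega_0]$. On $(-\omega_0,\omega_0)$ the measure $\pi\nu$ has the density
\[
\re\frac1{Z(i\omega)}=\frac1{Z(0)}+\frac\beta{Z(0)^2}\int_0^\infty K(x)(1-\cos\omega x)\d x+O(|\Delta|^2).
\]
For any $A>0$, the Cauchy--Schwarz inequality gives
\[
|\Delta|^2\le C_A\omega^2+4\beta^2\|K\|_{L^1(A,\infty)}\int_0^\infty|K(x)|(1-\cos\omega x)\d x .
\]
Insert this into \eqref{eq:M}. The range $|\omega|\ge\omega_0$ contributes $O(1)$ to every term, and
\[
\int_\R\frac{1-\cos\omega t}{\omega^2}\d\omega=\pi t,\qquad\int_\R\frac{(1-\cos\omega t)(1-\cos\omega x)}{\omega^2}\d\omega=\pi\min\{t,x\}.
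\]
So the error in \eqref{eq:diff} is at most $C_A'+C\|K\|_{L^1(A,\infty)}H(t)$, with $C$ independent of $A$. This is $O(1)$ if $H$ is bounded, and $o(H)$ otherwise. The stated rate follows from $\min\{t,x\}\le t^{1-a}x^a$ with $a=\min\{\beta_0,1\}$.

(b) Write $\beta K(t)=c(1-e^{-t})/t+E(t)$. Then $E$ is integrable and is $O(t^{-1-\delta})$, so $\wt E(s)=\wt E(0)+O(|s|^\delta)$. The first summand has transform $c\log(1+1/s)$, and its integral over $[0,t]$ is $c(\log t+\gamma_E)+o(1)$. Hence $c\log b=\gamma+\wt E(0)$, and
\[
Z(s)=c\log(b/s)+O(|s|^\delta),\qquad s\in\Hp,\ |s|\le1 .
\]
Fix $\theta\in(\delta,1)$, and apply Lemma \ref{lem:inv} to
\[
\Theta(s)=\frac1{Z(s)}-\frac1c\int_0^\theta\Big(\frac sb\Big)^x\d x,\qquad D(t)=M(t)-\frac{2t}c\int_0^\theta\frac{(bt)^{-x}}{\Gamma(2-x)}\d x .
\]
The integral in $\Theta$ equals $(1-(s/b)^\theta)/\log(b/s)$. So $|\Theta(s)|\lesssim|s|^\delta/\log^2|s|$ for $|s|\le s_0$, with $s_0$ small. For $|s|\ge s_0$, positivity of $\re(1/Z)$ gives $(\re\Theta)_-\lesssim|s|^\theta$. Therefore $D(t)=O(t^{1-\delta}/\log^2t)$. The range $\theta\le x\le1$ in \eqref{eq:critrate} contributes only $O(t^{1-\theta})$.
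\end{proof}

\begin{proof}[Proof of optimality in Theorems \ref{thm:subrate} and \ref{thm:otherrates}]\leavevmode

\smallskip\noindent\textbf{Step 1: convex kernels.} If $D$ is continuous and $D(t)=o(t^a\ell(t))$, with $a>-1$ and $\ell$ slowly varying, then $\wt D(s)=o(s^{-1-a}\ell(1/s))$ as $s\downarrow0$. We apply this to the following kernels, all of which satisfy (I).

For $K=C_\alpha t^{-\alpha}+(1+t)^{-\alpha-\delta}$, the difference $Z-Z_0$ has exact order $s^{\alpha+\eta-1}\ell_\delta(1/s)$. So $\wt M-2\wt U_0$ has exact order $s^{-1-\alpha+\eta}\ell_\delta(1/s)$. This settles Theorem \ref{thm:subrate}(a). It also settles part (b) when $\eta_*=\eta$.

For $K=C_1(1+t)^{-1}+(1+t)^{-1-\delta}$, we have $Z(s)-c\log(b/s)\sim\beta\Gamma(-\delta)s^\delta$. So the transform of the error in \eqref{eq:critrate} has exact order $s^{\delta-2}/\log^2s$.

In Theorem \ref{thm:otherrates}(a) with $\beta_0<1$, take $K=(1+t)^{-1-\beta'}$ with $\beta'\in(\beta_0,1)$ arbitrary. By \eqref{eq:diff}, $M(t)/t-2/Z(0)$ has exact order $t^{-\beta'}$. If $\beta_0\ge1$, take $K=e^{-t/\tau}$ with $\beta\tau^2\ne m$. Then $Z'(0)\ne0$, so $M(t)-2t/Z(0)$ is not $o(1)$.

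It remains to treat Theorem \ref{thm:subrate}(b), with $\gamma=0$, in two cases: $\eta_*=\alpha$, and $\alpha<1/4$ with $2\delta<\kappa$.

\smallskip\noindent\textbf{Step 2: a resonance, for $\eta_*=\alpha$.} Let $\zeta\ge0$ be smooth, equal to $1$ near $0$, and zero on $[1,\infty)$. For $a>0$, define
\[
K(t)=a_0\int_0^\infty\zeta(\omega/a)\,\omega^{\alpha-1}\cos(\omega t)\d\omega,\qquad a_0=\frac{C_\alpha}{\Gamma(\alpha)\cos(\pi\alpha/2)} .
\]
This kernel satisfies (P). Integration by parts shows that $K(t)-C_\alpha t^{-\alpha}$ decays faster than any power. The function $Z$ is analytic off $[-ia,ia]$, and for $y>a$,
\[
Z(iy)=iy\Big(m-\beta a_0\int_0^a\frac{\zeta(\omega/a)\,\omega^{\alpha-1}}{y^2-\omega^2}\d\omega\Big).
\]
At $y=2a$ the integral is a positive multiple of $a^{\alpha-2}$, and it tends to $0$ as $y\to\infty$. So, for small $a$, $Z$ has a zero $iy_0$ with $y_0>2a$, and $\wt M$ has a pole there. If $M-2U_0$ were $o(1)$, then $\epsilon\wt M(\epsilon+iy_0)$ would tend to $0$ as $\epsilon\downarrow0$. Hence $\mathcal E$ is not $o(t^{-\alpha})$.

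\smallskip\noindent\textbf{Step 3: oscillating perturbations, for $\alpha<1/4$ and $2\delta<\kappa=1-2\alpha$.} Let $n_j\geq2$ be powers of $2$, and put $T_j=n_j^{\kappa/(2\delta)}$ and $\lambda_j=n_j/T_j$. Then
\[
T_j^{1/2-\alpha-\delta}=\lambda_j^{\alpha-1/2},\qquad\lambda_j^{-\alpha}=T_j^{\alpha-\eta_*}.
\]
Let $n_j$ grow so fast that $T_{j+1}\ge3T_j$ and $\lambda_{j+1}\le\lambda_j/2$.

Let $(\xi_l)_{0\le l<n_j}$ be the Rudin--Shapiro signs of length $n_j/2$, followed by the same signs in reverse order. By \cite{Rudin}, $|\sum\xi_lz^l|\le2\sqrt{n_j}$ for $|z|\le1$. Fix a nonzero real $\varphi\in C_c^\infty(0,1)$ that is symmetric about $1/2$. For a small $\varepsilon>0$, define
\[
E_j(t)=\varepsilon T_j^{-\alpha-\delta}\sum_l\xi_l\,\varphi\big(\lambda_j(t-T_j)-l\big).
\]
This function is supported in $(T_j,2T_j)$ and is symmetric about $3T_j/2$. With constants independent of $j$ and $\varepsilon$,
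\begin{equation}\label{eq:RS}
|\wt E_j(s)|\lesssim\varepsilon\lambda_j^{\alpha-1}\Big(1+\frac{|s|}{\lambda_j}\Big)^{-3}\quad\text{on }\overline\Hp,\qquad\|E_j\|_2^2=\varepsilon^2\|\varphi\|_2^2\,\lambda_j^{2\alpha-1}.
\end{equation}
It follows that $\sum_j|\wt E_j(s)|\lesssim\varepsilon|s|^{\alpha-1}$, whereas $\re Z_0\gtrsim|s|^{\alpha-1}$. So, for small $\varepsilon$, every kernel
\[
K=C_\alpha t^{-\alpha}+\beta^{-1}\sum_jv_jE_j,\qquad v_j\in\{-1,0,1\},
\]
satisfies (P) and $t^\alpha K=C_\alpha+O(t^{-\delta})$, and has $\re Z\gtrsim|s|^{\alpha-1}$.

We choose the $v_j$ inductively. By Proposition \ref{prop:wp}(b), $M(3T_j)$ depends only on $v_1,\dots,v_j$. Given $v_1,\dots,v_{j-1}$, let $M_v$ be the MSD when $v_j=v$ and all later coefficients vanish. Let $Z_*$ be the function $Z$ for $v=0$. The second difference $D=M_1+M_{-1}-2M_0$ has the transform
\[
\wt D=4\wt E_j^2\,\Psi,\qquad\Psi=\frac1{s^2Z_*(Z_*^2-\wt E_j^2)},\qquad|\Psi|\lesssim|s|^{1-3\alpha}.
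\]
By \eqref{eq:RS} and dominated convergence, we may invert along the imaginary axis. The symmetry of $E_j$ gives $e^{3iT_j\omega}\wt E_j(i\omega)^2=|\wt E_j(i\omega)|^2$. Hence
\[
D(3T_j)=\frac2\pi\int_\R|\wt E_j(i\omega)|^2\,\re\Psi(i\omega)\d\omega .
\]

There is $\omega_0>0$, independent of $j$, such that $m|\omega|\le\varepsilon|Z_0(i\omega)|$ for $0<|\omega|\le\omega_0$. On this range $\Psi(i\omega)$ is a fixed positive multiple of $(i\omega)^{1-3\alpha}(1+O(\varepsilon))$. Since $0<1-3\alpha<1$, we can fix $\varepsilon$ so small that $\re\Psi\gtrsim|\omega|^{1-3\alpha}$ there. The range $|\omega|>\omega_0$ contributes $O(\lambda_j^4)$.

By \eqref{eq:RS} and Plancherel's theorem, at least half of $\int|\wt E_j(i\omega)|^2\d\omega$ comes from $a\lambda_j\le|\omega|\le\lambda_j/a$, for some $a>0$ independent of $j$. Thus, for large $j$,
\[
D(3T_j)\gtrsim\lambda_j^{1-3\alpha}\lambda_j^{2\alpha-1}=T_j^{\alpha-\eta_*}.
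\]
For at least one value of $v$ we have $|M_v(3T_j)-2U_0(3T_j)|\ge D(3T_j)/4$. Take this value as $v_j$. The resulting kernel has $|\mathcal E(3T_j)|\gtrsim T_j^{-\eta_*}$ for all large $j$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For the non-integrable kernels in the class of \cite{MN,DN}, the MSD is twice a renewal function up to a vanishing error. Power law decay of the kernel is necessary and sufficient for power law subdiffusion. In the critical regime it is not necessary, and it is detected by the second order condition \eqref{eq:deHaan}. Monotonicity is not needed for the criterion in terms of $N$, but for $\alpha<1/2$ it can change the optimal rate of convergence.

Three points are not settled here. First, the lower constant in Theorem \ref{thm:monotone}(a) is attained by integrable kernels, but we do not know the best upper constant under (I). Second, in the borderline case of Theorem \ref{thm:subrate}(b) we have determined the exponent but not the possible logarithmic factor. Third, the optimality in Theorem \ref{thm:subrate}(b) is proved for $\gamma=0$, the equation studied in \cite{DN}. Viscous drag rules out the resonance used in the proof, so a better exponent may hold when $\gamma>0$ and $\eta_*=\alpha<1/2$.

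\end{document}
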